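\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LCL}{{\upshape\sffamily LCL}\xspace}
\newcommand{\LCLs}{{\upshape\sffamily LCL}s\xspace}
\newcommand{\LOCAL}{{\upshape\sffamily LOCAL}\xspace}
\newcommand{\CONGEST}{{\upshape\sffamily CONGEST}\xspace}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\title{\bfseries Treewidth Determines the Price of Small Messages\\ for Locally Checkable Labelings}
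\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Locally checkable labelings (\LCLs) are known to have the same complexity in the \LOCAL and \CONGEST models on trees, but not on general graphs. We locate the boundary between the two behaviors. First, we show that every \LCL that can be solved in $T$ rounds in the \LOCAL model can be solved deterministically in $2^{O(k)}\cdot T\log^2 n\log^* n$ rounds in the \CONGEST model on graphs of treewidth $k$. The given algorithm may be randomized or quantum, and for constant $k$ it only has to work on graphs of treewidth at most $k$. Second, we show that the exponential dependence on $k$ is necessary, even on planar graphs. Hence, on a minor-closed graph class, the two models agree on all \LCLs up to polylogarithmic factors if and only if the class has bounded treewidth. On these classes, quantum algorithms also have at most a polylogarithmic advantage for \LCLs.
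\end{abstract}

\section{Introduction}

A distributed algorithm can be slow because it needs information from far away, or because it needs more information than the links can carry. The \LOCAL model, with messages of unbounded size, accounts only for the first reason. The \CONGEST model, with messages of $O(\log n)$ bits, accounts for both \cite{Linial,Peleg}.

Balliu, Censor-Hillel, Maus, Olivetti, and Suomela \cite{BCMOS} asked when the second reason matters for locally checkable labelings. They proved that it never does on trees, and that it sometimes does on general graphs. We show that the answer is governed by the treewidth of the network:

\begin{center}
\begin{tabular}{@{}lll@{}}
& \emph{Worst ratio of \CONGEST to \LOCAL time} & \\
\midrule[\heavyrulewidth]
\emph{Trees:} & $O(1)$ & \cite{BCMOS}\\[2pt]
\emph{Bounded treewidth:} & $O(\log^2 n\log^* n)$ & this work\\[2pt]
\emph{Treewidth $k\le\log n$:} & $2^{\Theta(k)}$, up to polylogarithmic factors & this work\\[2pt]
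\emph{Planar graphs:} & $\tilde\Omega(n)$ & this work\\
\bottomrule[\heavyrulewidth]
\end{tabular}
\end{center}

\paragraph{Locally checkable labelings.}
An \LCL \cite{NS} asks for a labeling of a bounded-degree graph, with labels from a finite set, such that every neighborhood of some constant radius belongs to a given list. Coloring, maximal matching, and sinkless orientation are examples. The definition is broad, yet strong theorems hold for all \LCLs at once. Almost all of these theorems concern the \LOCAL model.

\paragraph{Prior work on \LCLs with small messages.}
The equivalence on trees \cite{BCMOS} rests on the classification of \LCL complexities on trees \cite{CP,Chang20}. It treats the complexity classes one by one, and gives a \CONGEST algorithm for each. The separation in \cite{BCMOS} is an \LCL with complexity $O(\log n)$ in \LOCAL and $\Omega(\sqrt n/\log^2 n)$ in \CONGEST. Its hard instances are not planar and have treewidth $\Omega(\sqrt n)$. This leaves a wide range of graphs in between.

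\paragraph{Prior work on restricted graph classes.}
Chang \cite{Chang24} began a systematic study of \LCLs on minor-closed classes in the \LOCAL model, and showed that these classes have infinitely many different complexity landscapes. In the \CONGEST model, tree decompositions and Courcelle's theorem are available in $\tilde O(D)$ rounds on networks of bounded treewidth and diameter $D$ \cite{JLMT}; see also \cite{IKNS}. Such results are the right ones for global problems. They do not help when the \LOCAL complexity is much smaller than $D$.

\paragraph{Prior work on quantum algorithms.}
On general graphs, a $T$-round quantum \LOCAL algorithm for an \LCL can be replaced by a classical one with $\tilde O(\sqrt{nT})$ rounds \cite{BCD}. On trees, d'Amore and Lievonen \cite{DL} obtain $\tilde O(T^2)$ rounds, and Dhar et al.\ \cite{Dhar} have sharper results for regular trees and for global problems. All of these results are about the \LOCAL model.

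\subsection{Our Contributions}

Our main result is a simulation that applies to every \LCL and every running time, and that needs no classification of complexities:
\begin{framed}
\centering
\LOCAL $=$ \CONGEST for \LCLs on bounded treewidth, up to polylogarithmic factors.
\end{framed}

\begin{theorem}[simulation]\label{thm:main}
Let $\Pi$ be an \LCL that can be solved on a graph class $\cG$ in $T(n)\ge1$ rounds by a deterministic, randomized, or quantum \LOCAL algorithm.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $\cG$ is the class of all graphs, then for every $k=k(n)\ge1$, a deterministic \CONGEST algorithm solves $\Pi$ on graphs of treewidth at most $k$ in $2^{O(k)}\cdot T(n)\log^2 n\log^* n$ rounds.
\item If $\cG$ is minor-closed and has bounded treewidth, then a deterministic \CONGEST algorithm solves $\Pi$ on $\cG$ in $O(T(n)\log^2 n\log^* n)$ rounds.
\end{enumerate}
\end{theorem}

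Part (b) covers, for example, outerplanar graphs, series-parallel graphs, and graphs of any fixed pathwidth or treewidth. It also improves the quantum simulation of \cite{DL} on trees from $\tilde O(T^2)$ to $\tilde O(T)$ rounds. In particular, every \LCL with classical complexity $\Theta(n^{1/j})$ on trees needs $\tilde\Omega(n^{1/j})$ quantum rounds.

We complement the simulation with a matching lower bound. What matters here is that the hard instances are planar and have small treewidth.

\begin{theorem}[separation]\label{thm:lower}
There are a constant $k_0$ and an \LCL that can be solved deterministically in $O(\log n)$ \LOCAL rounds on all graphs, such that the following holds for $k_0\le k\le 2\log_2 n-2$. Every randomized \CONGEST algorithm that solves the \LCL on planar graphs of treewidth at most $k$ needs $\Omega\bigl(2^{k/2}/(k^3\log n)\bigr)$ rounds.
\end{theorem}

Consider the \LCLs with polylogarithmic \LOCAL complexity on general graphs. By the two theorems, all of them have polylogarithmic \CONGEST complexity on graphs of treewidth $k(n)$ exactly when $k=O(\log\log n)$. All of them have complexity $n^{o(1)}$ there exactly when $k=o(\log n)$. Moreover, a minor-closed class of unbounded treewidth contains all planar graphs \cite{RS5}, so we obtain a dichotomy.

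\begin{corollary}[dichotomy]
Let $\cG$ be a minor-closed class. If $\cG$ has bounded treewidth, then the complexities of any \LCL on $\cG$ in deterministic \CONGEST and in deterministic, randomized, and quantum \LOCAL agree up to a factor $O(\log^2 n\log^* n)$. Otherwise, some \LCL has complexity $O(\log n)$ in \LOCAL and $\Omega(n/\log^4 n)$ in \CONGEST on $\cG$.
\end{corollary}

\paragraph{Open questions.}
On trees the overhead is a constant \cite{BCMOS}, and we do not know whether this remains true on bounded treewidth. Our simulation uses a lookup table for each $n$, so it gives no decidability results. It does not cover shared randomness, which is known to help on general graphs \cite{BGK}. We also do not settle whether an \LCL with \LOCAL complexity $O(\log n)$ can require $\Omega(n)$ \CONGEST rounds with no logarithmic loss, as asked in \cite{BCMOS}.

\subsection{Road Map, Key Techniques, and New Ideas}

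Dynamic programming solves an \LCL on bounded treewidth with small messages, but it carries information across the whole graph. To be faster, we must stop this flow by committing to some labels early. Our only source of good commitments is the given algorithm, and its view is far too large to transmit. We therefore apply it to an imaginary graph that has a short description.

\paragraph{Safe labelings (Section~\ref{sec:safe}).}
We extract a single property from the given algorithm. Every set of nodes has a \emph{safe} labeling that is determined by its surroundings, and safe labelings of distant sets always extend to a solution. The proof uses conditional expectations, as in \cite{GHK}. Committing in distant regions and filling in the rest is also the strategy of \cite{BCD}.

\paragraph{A hierarchy of clusters (Section~\ref{sec:hierarchy}).}
We replace rake-and-compress by two operations. We \emph{merge} adjacent clusters, and we \emph{trim} each result to the nodes near its boundary, which may break it apart. Merging halves the number of edges between clusters, and trimming keeps the diameters small. The difficulty is to keep only $O(k)$ edges leaving each cluster. For this we merge only well-linked sets, as Korhonen \cite{Korhonen} does for dynamic tree decompositions, and we use a cut invariant that survives trimming.

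\paragraph{Stand-ins with moving shells (Section~\ref{sec:simulation}).}
Each cluster is represented by a \emph{stand-in}: a possibly unrelated graph in which a shell of nodes, far from the boundary, has a safe labeling. Replacing subgraphs by equivalent ones is classical \cite{BH}. For \LCLs on trees it is due to Chang and Pettie \cite{CP}, whose virtual trees were reduced to sets of labels in \cite{BCMOS}.

We add two ideas. First, stand-ins are not pumped. They preserve the number of nodes and the distances along the boundary, so the given algorithm is only applied to legal instances with at most $n$ nodes. Second, the shell moves closer to the boundary at every level. New commitments are then always far from the old ones, and the old ones can be forgotten.

\paragraph{Separation on planar graphs (Section~\ref{sec:separation}).}
A binary tree whose levels are connected by paths is planar, and its levels can hold the bits of an address. This lets an \LCL read a few chosen leaves. We use it to encode a search problem that always has a solution but needs much communication. The lower bound adapts the argument of G\"o\"os and Pitassi \cite{GP}, which builds on \cite{HN}.

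\section{Preliminaries \& Definitions}

\paragraph{\LCL problems.}
We write $N^t[X]$ for the set of nodes within distance $t$ of $X$. An \LCL $\Pi$ consists of a degree bound $\Delta$, a radius $r\ge1$, finite input and output alphabets, and a finite list of centered labeled graphs. Labels are placed on nodes and half-edges. To \emph{label a node} means to give output labels to it and to all its half-edges. A node $v$ is \emph{satisfied} if the subgraph induced by $N^r[v]$, with its labels and with center $v$, is on the list. A labeling is \emph{valid} if all nodes are satisfied. There is no promise on the input labels. Hidden constants may depend on $\Pi$, and in Theorem~\ref{thm:main}(b) also on $\cG$.

\paragraph{Models.}
Nodes communicate in synchronous rounds, and local computation is unrestricted. As in \cite{BCMOS}, all nodes know an upper bound $n$ on the number of nodes. They also know $k$. Deterministic algorithms have unique identifiers from a range of polynomial size, at least $n^3$. Randomized and quantum algorithms have no identifiers, share no randomness or entanglement at the start, and fail with probability less than $1/n$.

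For a class $\cG$, let $\cG_n$ be the set of input-labeled graphs in $\cG$ with at most $n$ nodes and maximum degree at most $\Delta$. Our simulation works for the following, more general, bounded-dependence model \cite{Akbari}.

\begin{definition}[outcome]
A \emph{$T$-local outcome} for $\Pi$ on $\cG_n$ assigns a random output labeling to each $G\in\cG_n$, such that the following hold.
\begin{enumerate}[label=(O\arabic*),noitemsep]
\item The distribution of the output on a set $X$ depends only on the input-labeled graph $G[N^T[X]]$, with $X$ marked, and it is preserved by isomorphisms of such graphs.
\item The outputs on two sets at distance more than $2T$ are independent.
\item Each node is unsatisfied with probability less than $1/n$.
\end{enumerate}
\end{definition}

A $t$-round randomized or quantum \LOCAL algorithm gives a $(t+1)$-local outcome once the nodes permute their ports at random \cite{GKM,Akbari}. A deterministic algorithm gives one when it is run with random identifiers. Since (O3) is local, it suffices that the algorithm is correct on connected graphs. We always assume $T\ge r$.

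\paragraph{Pieces.}
A \emph{piece} is an input-labeled graph whose nodes may have numbered dangling half-edges, called \emph{stubs}. Stubs carry labels like other half-edges, and they count towards the degree bound $\Delta$. The distance between two stubs is the distance between their nodes. The \emph{depth} of a node is its distance to the nearest node with a stub, or $\infty$ if there is none. To \emph{glue} two stubs means to join them into an edge. For pieces $H$ and $K$ with the same number of stubs, $H\oplus K$ is obtained by gluing equally numbered stubs. We write $H^\circ$ for $H$ without its stubs.

\section{Warm-Up: Committing to Labels Far Apart}\label{sec:safe}

Fix a $T$-local outcome on $\cG_n$. For $G\in\cG_n$ and $X\subseteq V(G)$, let $Z_X$ be the number of unsatisfied nodes in $N^{3T}[X]$. For a labeling $\lambda$ of $X$, let $E_\lambda$ be the event that the output on $X$ is $\lambda$. We call $\lambda$ \emph{safe in $G$} if
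\[
\Pr[E_\lambda]>0 \qquad\text{and}\qquad \E[Z_X\mid E_\lambda]\le\E[Z_X].
\]
The next lemma is all that we will use about the outcome.

\begin{lemma}[safe labelings]\label{lem:safe}
Let $G\in\cG_n$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every set $X$ has a safe labeling.
\item Whether a labeling of $X$ is safe depends only on $G[N^{5T}[X]]$.
\item Safe labelings of sets at pairwise distance more than $6T$ extend to a valid labeling of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by averaging. For (b), both $E_\lambda$ and $Z_X$ are determined by the output on $N^{4T}[X]$, so (O1) applies.

For (c), let $\lambda_j$ be a safe labeling of $X_j$ for $j=1,\dots,p$, and let $E=\bigcap_j E_{\lambda_j}$. By (O2), $\Pr[E]>0$. Let $F_v$ be the event that $v$ is unsatisfied. Each node $v$ lies in at most one of the sets $N^{3T}[X_j]$.

If $v\in N^{3T}[X_j]$, then $N^r[v]\cup X_j$ is at distance more than $2T$ from all other $X_l$. Hence $\Pr[F_v\mid E]=\Pr[F_v\mid E_{\lambda_j}]$. If $v$ lies in none of the sets, then similarly $\Pr[F_v\mid E]=\Pr[F_v]$. Summing over $v$, and using safety for each $j$, gives
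\[
\sum_v\Pr[F_v\mid E]\le\sum_v\Pr[F_v]<1 .
\]
So some labeling in $E$ satisfies all nodes.
\end{proof}

\section{Small Treewidth: A Hierarchy of Clusters}\label{sec:hierarchy}

In this section, $G$ has treewidth at most $k$, where $k\ge1$, and has no isolated nodes. Let
\[
w=\Delta(k+1),\qquad L=\lceil\log_2(\Delta n)\rceil,
\]
and let $\theta_0\ge\theta_1\ge\dots\ge\theta_L\ge1$ be integer parameters.

Let $\cP$ be a family of disjoint node sets, called \emph{clusters}. A \emph{link} is an edge of $G$ between two different clusters. We view a cluster $C$ as the piece $G[C]$, whose stubs are its ends of the links. The clusters and links form a multigraph $Q$.

We construct families $\cP_0,\dots,\cP_L$, called \emph{levels}. The clusters of $\cP_0$ are the single nodes. We obtain $\cP_{i+1}$ from $\cP_i$ in two steps.
\begin{enumerate}[noitemsep]
\item \textbf{Merge.} Partition $\cP_i$ into \emph{groups} that are connected in $Q$. Gluing the clusters of a group $A$ along the links inside $A$ gives a piece $G_A$.
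\item \textbf{Trim.} Delete from $G_A$ all nodes of depth more than $\theta_{i+1}$. The remaining components are the \emph{successors} of $A$. The family $\cP_{i+1}$ consists of the successors of all groups.
\end{enumerate}
Every cluster is connected and has a stub. The links of level $i+1$ are the links of level $i$ that join different groups. A group without stubs has no successors.

\begin{lemma}[hierarchy]\label{lem:hierarchy}
In $2^{O(w)}\theta_0\log n\log^* n$ deterministic \CONGEST rounds, we can compute levels such that the following hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every cluster and every piece $G_A$ has at most $4w$ stubs.
\item Every group consists of $2^{O(w)}$ clusters.
\item Every cluster and every piece $G_A$ has a leader and a spanning tree of depth $2^{O(w)}\theta_0$.
\item The last level $\cP_L$ is empty.
\end{enumerate}
\end{lemma}

\subsection{A Cut Invariant}

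For $X\subseteq V(G)$, let $\delta_G(X)$ be the number of edges leaving $X$. For a cluster $C$, count its stubs at nodes in $X$ and its stubs at nodes outside $X$, and let $\mu_X(C)$ be the smaller count. Define
\[
\Phi_X(\cP)=\sum_{C\in\cP}\mu_X(C)+\bigl|\{\text{links with exactly one endpoint in }X\}\bigr| .
\]
We maintain the invariant
\begin{equation}\label{eq:inv}
\Phi_X(\cP)\le\delta_G(X)\qquad\text{for all }X\subseteq V(G).
\end{equation}
It holds with equality for $\cP_0$.

For a set $A$ of clusters, let $\delta(A)$ be the number of links leaving $A$. We call $A$ \emph{well-linked} if it has no partition into $A_1,A_2$ with both $\delta(A_1)<\delta(A)$ and $\delta(A_2)<\delta(A)$. Equivalently, in every partition, one of the two parts has at least as many links to the other part as to the outside of $A$.

\begin{lemma}\label{lem:invariant}
Neither merging a well-linked set nor trimming increases $\Phi_X$.
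\end{lemma}

\begin{proof}
Color each stub according to whether its node is in $X$. Let $A$ be well-linked. Give each cluster of $A$ the majority color of its stubs, breaking ties arbitrarily. This splits $A$ into color classes $A_1,A_2$. Call a stub \emph{deviant} if its color differs from that of its cluster. There are $\sum_{C\in A}\mu_X(C)$ deviant stubs.

Let $e$ be the number of links between $A_1$ and $A_2$. By symmetry, we may assume that at most $e$ links go from $A_1$ to the outside of $A$. A stub of $G_A$ with the color of $A_1$ either belongs to $A_1$ or is deviant. So $\mu_X(G_A)$ is at most $e$ plus the number of deviant stubs of $G_A$. Each of the $e$ links has a deviant stub or has exactly one endpoint in $X$. Therefore
\[
\mu_X(G_A)\le\sum_{C\in A}\mu_X(C)+\bigl|\{\text{links inside $A$ with exactly one endpoint in }X\}\bigr| ,
\]
and the right-hand side is what the merge removes from $\Phi_X$.

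Trimming keeps all links and divides the stubs of $G_A$ among the successors. It does not increase $\Phi_X$, because $\min(a,b)+\min(a',b')\le\min(a+a',b+b')$.
\end{proof}

The invariant transfers the small separators of $G$ to $Q$. The \emph{volume} $\vol(U)$ of a set $U$ of clusters is the total number of their stubs.

\begin{lemma}\label{lem:split}
Suppose that $\cP$ satisfies \eqref{eq:inv}.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every cluster has at most $4w$ stubs.
\item For $s\ge4w$, every $U\subseteq\cP$ can be partitioned into connected sets of volume at most $s$, with at most $4w\vol(U)/s$ links between different sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subseteq\cP$, $M=\vol(U)$, and $s\ge2\Delta$. The weight of a node of $G$ is the number of stubs of clusters in $U$ at that node. Root a tree decomposition of $G$ of width at most $k$. While the remaining nodes weigh more than $s/2$, take a lowest bag such that the remaining nodes in the bags of its subtree weigh more than $s/2$. Add this bag to a separator, and discard all nodes of the subtree. There are at most $2M/s$ steps, and every component of $G$ minus the separator weighs at most $s/2$.

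These components and the single nodes of the separator partition $V(G)$ into parts $X_1,\dots,X_p$ of weight at most $s/2$. At most $2wM/s$ edges join different parts. By \eqref{eq:inv},
\[
\sum_j\Phi_{X_j}(\cP)\le 4wM/s .
\]
Assign a cluster $C\in U$ to $X_j$ if more than half of its stubs are in $X_j$. Some clusters may stay unassigned. A stub of $C\in U$ is \emph{misplaced} unless $C$ is assigned to the part that contains the stub. If $C$ is not assigned to $X_j$, then $\mu_{X_j}(C)$ is the number of its stubs in $X_j$. Hence
\begin{equation}\label{eq:misplaced}
|\{\text{misplaced stubs}\}|+|\{\text{links between different parts}\}|\le4wM/s .
\end{equation}

For (a), let $C$ have $M\ge2\Delta$ stubs, and take $U=\{C\}$ and $s=M$. Then $C$ is unassigned, so all its stubs are misplaced and $M\le4w$.

For (b), the clusters assigned to the same part form one set, which has volume at most $s$. Each unassigned cluster forms its own set, of volume at most $4w\le s$. A link between different sets has a misplaced stub or joins different parts, so \eqref{eq:misplaced} gives the bound. Finally, split each set into its connected components.
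\end{proof}

\subsection{Halving the Number of Links}

In the next two lemmas, $\cP$ satisfies \eqref{eq:inv}, its clusters are connected and have stubs, and there are $m$ links. Rounds are deterministic \CONGEST rounds on $Q$. The first lemma follows the contraction procedure of \cite{CHW}, with the size control of Levi and Ron \cite{LR}.

\begin{lemma}\label{lem:blocks}
For $s\ge4w$, in $\poly(s)\log^* n$ rounds we can partition $\cP$ into connected \emph{blocks} of volume at most $s$, with at most $10wm/s$ links between different blocks.
\end{lemma}

\begin{proof}
Let $S=32ks$. We maintain connected blocks of volume at most $S$, starting from single clusters. Let $c$ be the current number of links between different blocks. We describe one iteration.

Every block that has a neighbor selects a neighboring block with which it shares the most links. The simple graph obtained by contracting the blocks is a minor of $G$, so it has an orientation with out-degree at most $k$. Hence the numbers of links that the blocks share with their selections sum to at least $c/k$.

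Next, each block becomes a \emph{center} or a \emph{leaf}, and each leaf that selected a center joins it. For uniformly random roles, the expected number of links from leaves to the centers they join is at least $c/(4k)$. This quantity is a sum of terms that each depend on two adjacent blocks. We color the blocks properly with $O(S^2)$ colors in $O(\log^* n)$ rounds of the block graph \cite{Linial}. Then we fix the roles one color at a time, never decreasing the conditional expectation. So at least $c/(4k)$ links become internal.

Each resulting star has volume at most $S+S^2$. A leader gathers the part of $Q$ in the star and splits it according to Lemma~\ref{lem:split}(b) with parameter $S$, by exhaustive search. The total volume is $2m$, so the new value of $c$ is at most
\[
\Bigl(1-\frac1{4k}\Bigr)c+\frac{8wm}{S}.
\]
After $\lceil4k\ln s\rceil$ iterations, $c\le m/s+32kwm/S\le2wm/s$. We finish by splitting every block with parameter $s$, which cuts at most $8wm/s$ further links. Each iteration takes $\poly(S)\log^* n$ rounds, and $k\le s$.
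\end{proof}

\begin{lemma}\label{lem:merge}
In $2^{O(w)}\log^* n$ rounds we can partition $\cP$ into connected well-linked groups of $2^{O(w)}$ clusters each, with at most $m/2$ links between different groups.
\end{lemma}

\begin{proof}
Let $d=40w$ and $s=d\,2^d$, and compute the blocks of Lemma~\ref{lem:blocks}. The sum of $\delta(U)$ over all blocks $U$ is at most $dm/(2s)$.

At most $m/(2s)$ blocks have $\delta(U)>d$, and their total volume is at most $m/2$. We split them into single clusters, which are well-linked.

The leader of any other block $U$ starts with the set $U$. As long as some set is not well-linked, it splits this set into two sets with smaller $\delta$. The recursion has depth at most $d$, so it ends with at most $2^d$ well-linked sets, each with $\delta\le\delta(U)$. These sets are connected. Indeed, if a subset of the connected block $U$ is disconnected, then each of its components has a link leaving the subset, and splitting off one component decreases $\delta$ on both sides.

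The sum of $\delta(A)$ over all groups $A$ is thus at most $m/2+2^d\cdot dm/(2s)=m$. This sum counts every link between groups twice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hierarchy}]
At every level we choose the groups by Lemma~\ref{lem:merge}, which gives (b). By Lemma~\ref{lem:invariant}, the invariant holds after merging and after trimming, so Lemma~\ref{lem:split}(a) gives (a). There are at most $\Delta n/2$ links initially, and their number halves at each level. So level $L$ has no links, and hence no clusters.

A cluster is connected and is covered by at most $4w$ balls of radius $\theta_0$ around its stubs. A shortest path has at most $2\theta_0+1$ nodes in each ball, so the diameter is $O(w\theta_0)$. Together with (b), this bounds the diameter of $G_A$ by $2^{O(w)}\theta_0$. Leaders and trees are found by flooding, and trimming is a breadth-first search from the stubs of $G_A$. The clusters of a level are disjoint, so one round on $Q$ takes $\poly(w)\theta_0$ rounds on $G$. Each level therefore takes $2^{O(w)}\theta_0\log^* n$ rounds.
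\end{proof}

\section{Small Treewidth: Simulation with Small Messages}\label{sec:simulation}

Call two pieces $H,H'$ with the same number of stubs \emph{$\cG$-equivalent} if, for every piece $K$ with that many stubs, $H\oplus K\in\cG$ exactly when $H'\oplus K\in\cG$. Here a graph with parallel edges is not in $\cG$. Let $\iota_\cG(b)$ be the number of equivalence classes of pieces with at most $b$ stubs. In this section we prove the following theorem.

\begin{theorem}\label{thm:general}
Let $\cG$ be closed under induced subgraphs, let $k\ge1$, and suppose that $\iota=\iota_\cG(4\Delta(k+1))$ is finite. If $\Pi$ has a $T$-local outcome on $\cG_n$, then a deterministic \CONGEST algorithm solves $\Pi$ on all graphs in $\cG_n$ of treewidth at most $k$ in
\[
2^{O(k)}\,(1+\log\iota)\cdot T\log^2 n\log^* n
\]
rounds.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the class of all graphs, the equivalence class of a piece depends only on which stubs share a node, so $\log\iota=O(k\log(k+1))$. A minor-closed class has finitely many forbidden minors \cite{RS20}, so it is definable in monadic second-order logic. By Courcelle's recognizability theorem \cite{Courcelle}, $\iota_\cG(b)$ is then finite for every $b$. (The nodes with stubs serve as the sources, and the glued edges belong to the context.) In both cases we apply Theorem~\ref{thm:general}.
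\end{proof}

Isolated nodes choose a valid label on their own, so we assume that there are none. We use the hierarchy of Lemma~\ref{lem:hierarchy} with
\[
\rho_i=10T(L+1-i),\qquad \theta_i=\rho_i+7T .
\]

\subsection{Signatures, Stand-Ins, and Types}

A labeling of a piece is \emph{sound} if all nodes of depth more than $r$ are satisfied. The \emph{collar} of a piece is the piece induced by the nodes of depth at most $2r$. The \emph{signature} of a labeled piece is its labeled collar, up to isomorphisms that preserve all labels and the stub numbers.

\begin{lemma}[substitution]\label{lem:subst}
Let $J\oplus K$ be validly labeled, and let $J'$ be a soundly labeled piece with the same signature as $J$. Then $J'\oplus K$ is validly labeled.
\end{lemma}

\begin{proof}
Gluing does not change the radius-$r$ ball of a node of depth more than $r$ in $J'$, so such a node is satisfied. The ball of any other node lies in the union of $K$ and the collar of $J'$. It is therefore isomorphic to the ball of the corresponding node of $J\oplus K$.
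\end{proof}

\begin{definition}[stand-in, table, type]
The \emph{level-$i$ shell} of a piece is the set of its nodes with depth in $[\rho_i,\rho_i+2T]$. A \emph{level-$i$ stand-in} is a pair $(H,\lambda)$, where $H$ is a piece with at most $4w$ stubs and with $H^\circ\in\cG_n$, and $\lambda$ is a labeling of its level-$i$ shell that is safe in $H^\circ$. Its \emph{table} is the set of signatures of the sound labelings of $H$ that extend $\lambda$. Its \emph{type} consists of
\begin{itemize}[noitemsep]
\item the number of nodes of $H$,
\item the distances in $H$ between all pairs of stubs,
\item the $\cG$-equivalence class of $H$, and
\item the table.
\end{itemize}
\end{definition}

A collar has $O(w)$ nodes, and all signatures in one table are labelings of the same collar. A table can thus be written with $2^{O(w)}$ bits, and a type with
\begin{equation}\label{eq:bits}
O(w^2\log n)+\lceil\log_2\iota\rceil+2^{O(w)}
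\end{equation}
bits. For each level and each type that occurs at that level, we fix one stand-in of this type, its \emph{representative}. These choices do not depend on the input graph, so they are part of the algorithm and are known to all nodes.

\subsection{The Algorithm}

Every cluster $C\in\cP_i$ receives a level-$i$ stand-in $(H_C,\lambda_C)$, whose stubs correspond to the stubs of $C$. At level $0$, the piece $H_C$ is the node $C$ itself, and the shell is empty. At higher levels the stand-in is a representative, so it can be communicated by sending its type. The \emph{table of $C$} is the table of its stand-in.

\begin{enumerate}
\item \textbf{Propagate types up.} For $i=0,\dots,L-1$, the leader of each group $A$ of level $i$ does the following.
\begin{itemize}[noitemsep]
\item It collects the stand-ins of the clusters in $A$, the links between them, and the division of the stubs of $G_A$ among the successors.
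\item It glues the pieces $H_C$ along the links inside $A$, which gives a piece $H_A$.
\item It takes a copy of $H_A$ and deletes the nodes of depth more than $\theta_{i+1}$. For each successor $B$, let $H'_B$ be the union of the remaining components that contain a stub of $B$.
\item It chooses a safe labeling $\lambda'_B$ of the level-$(i+1)$ shell of $H'_B$, and sends the type of $(H'_B,\lambda'_B)$ to the leader of $B$. The stand-in $(H_B,\lambda_B)$ is the representative of this type.
\end{itemize}
\item \textbf{Propagate signatures down.} For $i=L-1,\dots,0$, the leader of each group $A$ of level $i$ receives from each successor $B$ a signature $\gamma_B$ in the table of $B$. It finds a labeling of $H_A$ as in Lemma~\ref{lem:down} below. It then sends to each $C\in A$ the signature $\gamma_C$ of the restriction of this labeling to $H_C$.
\item \textbf{Output.} At level $0$, the signature $\gamma_C$ is a labeling of the node $C$. The node outputs it.
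\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $W_i$ be the graph obtained by gluing the pieces $H_C$, for $C\in\cP_i$, along all links of level $i$. Thus $W_0=G$, and $W_L$ is empty. We first show that the upward phase is well defined.

\begin{lemma}\label{lem:up}
The following hold at every level $i$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $W_i\in\cG_n$.
\item If two stubs of $C\in\cP_i$ are at distance $d\le2\theta_i+1$ in $H_C$, then they are at distance at most $d$ in $G[C]$.
\item For every group $A$, the pieces $H'_B$ are disjoint, their union is the trimmed copy of $H_A$, and $H'_B$ has exactly the stubs of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) hold at level $0$. We assume them at level $i$, and prove (c) at level $i$ and (a), (b) at level $i+1$. Write $\theta=\theta_{i+1}$.

Consider a path of length $d\le2\theta+1$ in $H_A$ between two stubs of $H_A$. It consists of links and of segments that run between stubs of a piece $H_C$. By (b), each segment can be replaced by a path in $G[C]$ that is no longer. We get a walk in $G_A$ of length at most $d$ between the same two stubs. Every node of this walk is within distance $\theta$ of one of its ends, so the walk survives trimming. We conclude:
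\begin{quote}
$(*)$ Two stubs at distance $d\le2\theta+1$ in $H_A$ belong to the same successor $B$, and they are at distance at most $d$ in $G[B]$.
\end{quote}

In a component of the trimmed copy of $H_A$, associate each node with a nearest stub of $H_A$. This stub lies in the same component. The stubs associated with adjacent nodes are within distance $2\theta+1$. By $(*)$, all stubs of the component belong to one successor, which proves (c).

Distances between stubs are the same in $H_B$ as in $H'_B$, and they are no smaller in $H'_B$ than in $H_A$. So $(*)$ gives (b) at level $i+1$.

Gluing all pieces $H'_B$ along the links of level $i+1$ gives an induced subgraph of $W_i$, which is in $\cG_n$. In particular $(H'_B)^\circ\in\cG_n$, so $\lambda'_B$ exists by Lemma~\ref{lem:safe}(a). We now replace each $H'_B$ by $H_B$, one at a time. Each replacement preserves the number of nodes and membership in $\cG$. This proves (a) at level $i+1$.
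\end{proof}

The next lemma is the heart of the proof. It says that the successors of a group can choose from their tables without any coordination.

\begin{lemma}\label{lem:down}
Let $A$ be a group of level $i$. For each successor $B$, let $\gamma_B$ be any signature in the table of $B$. Then $H_A$ has a sound labeling $\sigma$ such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item the signature of $\sigma$ is the disjoint union of the $\gamma_B$, and
\item for each $C\in A$, the signature of the restriction of $\sigma$ to $H_C$ is in the table of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho_{i+1}$, so that $\rho_i=\rho+10T$. Depth refers to $H_A$ unless stated otherwise. A node of $H'_B$ has the same depth in $H'_B$ as in $H_A$. A node of $H_C$ has depth in $H_A$ at least its depth in $H_C$. The graph $H_A^\circ$ is an induced subgraph of $W_i$, so it is in $\cG_n$.

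Call the level-$i$ shells of the pieces $H_C$ \emph{old}, and the level-$(i+1)$ shells of the pieces $H'_B$ \emph{new}. An old shell is at distance at least $\rho_i>5T$ from the stubs of its piece. So its radius-$5T$ neighborhood in $H_A^\circ$ lies inside $H_C$. The radius-$5T$ neighborhood of a new shell has depth at most $\rho+7T=\theta_{i+1}$, so it lies inside $H'_B$. By Lemma~\ref{lem:safe}(b), all the labelings $\lambda_C$ and $\lambda'_B$ are safe in $H_A^\circ$.

Two old shells have disjoint radius-$5T$ neighborhoods, and so do two new shells. Old shells have depth at least $\rho+10T$, while new shells have depth at most $\rho+2T$. Hence all these shells are at pairwise distance more than $6T$. By Lemma~\ref{lem:safe}(c), $H_A^\circ$ has a valid labeling $\tau$ that extends every $\lambda_C$ and every $\lambda'_B$.

The stand-ins $(H_B,\lambda_B)$ and $(H'_B,\lambda'_B)$ have the same table. So $H'_B$ has a sound labeling $\sigma_B$ that extends $\lambda'_B$ and has signature $\gamma_B$. Define
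\[
\sigma=\begin{cases}
\sigma_B & \text{on the nodes of $H'_B$ of depth at most }\rho+2T,\\
\tau & \text{on the nodes of depth at least }\rho .
\end{cases}
\]
By Lemma~\ref{lem:up}(c), this labels all of $H_A$. The two cases overlap exactly on the new shells, where they agree.

A node with depth in $(r,\rho+T]$ sees only labels of one $\sigma_B$ within radius $r$, so it is satisfied. A node of larger depth, possibly infinite, sees only labels of $\tau$, so it is satisfied too. Hence $\sigma$ is sound. Since $2r\le\rho$, we get (a).

For (b), a node of depth more than $r$ in $H_C$ has depth more than $r$ in $H_A$, and it has the same radius-$r$ ball in both. So the restriction of $\sigma$ to $H_C$ is sound. It extends $\lambda_C$, because $\sigma=\tau$ on the old shells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The downward phase needs no initial choice, since $\cP_L$ is empty. By Lemma~\ref{lem:down}, it gives every cluster a signature from its table.

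We claim that $W_i$ has a valid labeling in which each $H_C$ has signature $\gamma_C$. This is vacuous for $i=L$. Suppose that it holds for $i+1$, and let $A$ be a group of level $i$. In $W_{i+1}$, the disjoint union of the pieces $H_B$, over the successors $B$ of $A$, has the same signature as the sound labeling of $H_A$ chosen by the leader of $A$. By Lemma~\ref{lem:subst}, we can substitute $H_A$ for this union and keep the labeling valid. (If $A$ has no successors, this adds a validly labeled graph as a disjoint part.) Doing so for all groups yields the required labeling of $W_i$. For $i=0$, the claim says that the output is valid on $G$.

It remains to bound the time. At each level, a group sends $2^{O(w)}$ types, signatures, and identifiers along its spanning tree, which has depth $2^{O(w)}\theta_0$. By \eqref{eq:bits}, each of these fits into $2^{O(w)}(1+\log\iota)$ messages. Different groups of a level use disjoint sets of nodes. There are $L=O(\log n)$ levels, and we have $\theta_0=O(T\log n)$ and $w=O(k)$. Adding the time of Lemma~\ref{lem:hierarchy} gives the stated bound.
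\end{proof}

\section{Separation of CONGEST and LOCAL for Planar Graphs}\label{sec:separation}

In this section we prove Theorem~\ref{thm:lower}. We define a family of planar graphs and a search problem on them, and then express the search problem as an \LCL without a promise. The graphs, and the use of pointers to local errors to remove the promise, come from \cite{BBOS,BCMOS}.

\subsection{The Graph Family and the Search Problem}

The nodes of $\cT_\ell$ are the binary strings of length at most $\ell$. A string $u$ is adjacent to its children $u0$ and $u1$. Two strings of equal length are adjacent if they are consecutive in lexicographic order. Each half-edge is labeled by where it leads: $\mathsf P$ (parent), $\mathsf C_0,\mathsf C_1$ (children), or $\mathsf L,\mathsf R$ (left and right neighbor).

The graph $\cT_\ell$ is planar and has maximum degree at most $5$. Its treewidth is at most $2\ell$: for each two consecutive leaves, take the bag of all their prefixes.

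Let $\ell=h+2$ with $h\ge1$. For each $e\in\{0,1\}^{h+1}$, the leaf $0e$ has input bits $(a_e,\alpha_e)$, and the leaf $1e$ has input bits $(b_e,\beta_e)$. Over $\mathbb F_2$, define
\[
z_e=a_eb_e+\alpha_e+\beta_e,\qquad
\partial z(v)=z_{v0}+z_{v1}+z_{0v}+z_{1v}\quad\text{for }v\in\{0,1\}^h .
\]
Thus $e$ is an edge of the de Bruijn graph, from its first $h$ bits to its last $h$ bits, and $\partial$ is the boundary map. Let $\one_u$ be the indicator vector of $u\in\{0,1\}^h$. A \emph{witness} is a string in the support of $\partial z+\one_{0^h}$. Since $\sum_v\partial z(v)=0$, a witness always exists.

\subsection{The \LCL Problem $\Pi$}

Let $\Delta=5$. The input gives each half-edge one of the five labels above, and each node two bits. A node is \emph{faulty} if its radius-$3$ ball, with the half-edge labels, does not occur as the ball of a node of any $\cT_\ell$ with $\ell\ge3$. A \emph{root} is a node without a $\mathsf P$ half-edge. A \emph{leaf} is a node without children.

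\begin{lemma}\label{lem:fault}
Let $u$ be a root in a graph with at most $n$ nodes. Either a faulty node can be reached from $u$ by at most $\log_2 n$ steps to a child, or the component of $u$ is $\cT_\ell$ for some $\ell\ge3$.
\end{lemma}

\begin{proof}
Suppose that no such faulty node exists. Assume inductively that the nodes reached in at most $j$ steps form a copy of $\cT_j$, and have no other half-edges except those from level $j$ to children. This holds for $j=0$.

Then $2^j\le n$, so no node of level $j$ is faulty. In each $\cT_\ell$, the following facts are visible within radius $3$ of a node. The node has zero or two children, and its left and right neighbors have the same number. Each child has distinct half-edge labels, and so has only one parent. The left and right neighbors of each child are the appropriate children of the node or of its neighbors, and they are absent when that neighbor of the node is absent.

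Hence either level $j$ has no children, or its children are $2^{j+1}$ new nodes that extend the copy to $\cT_{j+1}$. The process ends with the whole component. Its height is at least $3$, because $u$ is not faulty.
\end{proof}

Each node outputs a \emph{bit}, may be \emph{flagged}, and may hold some of eight \emph{tokens}. Each token that it holds comes with a value in $\{0,1\}^3$. The tokens are named $\mathsf{out}_{p,c}$ and $\mathsf{in}_{p,c}$ for $p,c\in\{0,1\}$. At a non-faulty node $u$ that is not a leaf, each token has a \emph{next child}:
\begin{itemize}[noitemsep]
\item At a root, the next child of $\mathsf{out}_{p,c}$ and of $\mathsf{in}_{p,c}$ is child $p$.
\item Elsewhere, the next child of $\mathsf{out}_{p,c}$ is child $c$ if the children of $u$ are leaves. Otherwise it is the child given by the bit of $u$.
\item Elsewhere, the next child of $\mathsf{in}_{p,c}$ is child $c$ if the parent of $u$ is a root. Otherwise it is the child given by the bit of the parent of $u$.
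\end{itemize}
Suppose that in $\cT_{h+2}$ all nodes of level $j$ output the bit $v_j$, and let $v=v_1\cdots v_h$. Then $\mathsf{out}_{p,c}$ leads from the root to the leaf $pvc$, and $\mathsf{in}_{p,c}$ leads to the leaf $pcv$. The inputs of these eight leaves determine $\partial z(v)$. Also, $v=0^h$ exactly when the leaf reached by $\mathsf{out}_{0,0}$ has no left neighbor.

A faulty node is always satisfied. A non-faulty node $u$ is satisfied if the following hold.
\begin{enumerate}[noitemsep]
\item The bit of $u$ equals the bits of its left and right neighbors, where these exist.
\item If $u$ is flagged, then it has a flagged child.
\item If $u$ is not a leaf and holds a token, then the next child holds this token with the same value. If $u$ is a leaf and holds a token, then the value consists of the two input bits of $u$ and a bit that says whether $u$ has a left neighbor.
\item If $u$ is a root and is not flagged, then it holds all eight tokens, and their values, read as above, give $\partial z(v)\ne\one_{0^h}(v)$.
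\end{enumerate}
This is an \LCL of radius $3$.

\paragraph{Upper bound for $\Pi$ in \LOCAL.}

\begin{lemma}\label{lem:localub}
The problem $\Pi$ can be solved deterministically in $O(\log n)$ \LOCAL rounds on all graphs of maximum degree at most $5$.
\end{lemma}

\begin{proof}
The diameter of $\cT_\ell$ is at most $2\ell$. So in $O(\log n)$ rounds, each node learns whether its component is some $\cT_\ell$ with $\ell\ge3$, and if so, it learns all inputs. In that case, the nodes take the smallest witness and output the corresponding bits and tokens, with no flags.

In any other component, all nodes output the bit $0$ and hold no tokens. A node is flagged if it reaches a faulty node by at most $\log_2 n$ steps to a child, where zero steps are allowed. Constraints 1--3 hold, and by Lemma~\ref{lem:fault} every root is flagged.
\end{proof}

\paragraph{Lower bound for $\Pi$ in \CONGEST.}
We reduce from unique disjointness. Here Alice has $x\in\{0,1\}^q$, Bob has $y\in\{0,1\}^q$, and at most one index $j$ has $x_j=y_j=1$. Deciding whether such an index exists, with public coins and error at most $1/3$, requires $\Omega(q)$ bits of communication \cite{KS,Razborov}.

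\begin{lemma}\label{lem:congestlb}
Let $\ell$ be sufficiently large, with $2^{\ell+1}\le n$. A \CONGEST algorithm that solves $\Pi$ on $\cT_\ell$ with probability at least $2/3$, for all input bits, needs $\Omega\bigl(2^\ell/(\ell^3\log n)\bigr)$ rounds.
\end{lemma}

\begin{proof}
No node of $\cT_\ell$ is faulty, so by constraint 2 no node is flagged in a valid labeling. By the other constraints, the bits of levels $1,\dots,h$ then form a witness.

Suppose that the algorithm takes $t$ rounds. Alice simulates the root and the strings that start with $0$, and Bob simulates the rest. Only $\ell+1$ edges join the two sides. So if Alice has $(a,\alpha)$ and Bob has $(b,\beta)$, then Alice learns a witness with probability at least $2/3$ after $O(t\ell\log n)$ bits of communication. We use this protocol to solve unique disjointness for $q=\lfloor2^h/(20h^2)\rfloor$.

\emph{The instance.}
The players publicly draw independent uniform strings $u_0,u_1,u_1',\dots,u_q,u_q'\in\{0,1\}^h$. For $j\ge1$, the $h$ substrings of length $h+1$ of $u_ju_j'$ form a walk from $u_j$ to $u_j'$ in the de Bruijn graph. Let $\pi_j$ be the indicator vector of the edges that this walk uses an odd number of times, so that $\partial\pi_j=\one_{u_j}+\one_{u_j'}$. Define $\pi_0$ in the same way from $0^hu_0$.

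For each edge $e$, take the smallest $j\ge1$ with $\pi_j(e)=1$, and set $a_e=x_j$ and $b_e=y_j$. If there is no such $j$, set $a_e=b_e=0$. Set $\beta=0$ and $\alpha=\pi_0+g$, where $g$ is a public uniform element of $\ker\partial$. Finally, for each $e$ the players draw fresh public bits $\xi,\eta,\zeta$ and replace
\[
(a_e,\alpha_e)\ \text{ by }\ (a_e+\xi,\ \alpha_e+a_e\eta+\xi\eta+\zeta),
\qquad
(b_e,\beta_e)\ \text{ by }\ (b_e+\eta,\ \beta_e+b_e\xi+\zeta).
\]
This preserves $z_e$, and it makes the four bits uniform subject to $z_e$. Because of $g$, the vector $z$ is uniform subject to $\partial z$. Hence, given the public strings, the instance is uniform among all instances with the same set of witnesses. The players run the protocol, and they answer ``disjoint'' if its output is $u_0$.

\emph{Disjoint inputs.}
Here $z=\pi_0+g$, so $u_0$ is the only witness. The answer is ``disjoint'' with probability at least $2/3$.

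\emph{Inputs that intersect at $j$.}
The walks with indices $1,\dots,q$ are independent, and each edge of each walk is uniform in $\{0,1\}^{h+1}$. So walk $j$ shares an edge with another one of them with probability at most $qh^2/2^{h+1}\le1/40$. If it does not, then $z=\pi_0+\pi_j+g$.

Consider the ideal experiment in which $z$ always has this value. The witnesses are the support of $\one_{u_0}+\one_{u_j}+\one_{u_j'}$. So the distribution of the instance is a symmetric function of the three independent uniform strings $u_0,u_j,u_j'$, and the output is equally likely to be each of them. They are distinct except with probability at most $3\cdot2^{-h}$. Thus the output is $u_0$ with probability at most $1/3+3\cdot2^{-h}$. In the real experiment, the answer is therefore ``disjoint'' with probability at most $1/3+3\cdot2^{-h}+1/40$, which is below $0.4$ for $h\ge7$.

A constant number of repetitions distinguishes the two cases with error at most $1/3$. Hence $t\ell\log n=\Omega(q)=\Omega(2^\ell/\ell^2)$.
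\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\lfloor k/2\rfloor$. Then $\cT_\ell$ is planar, has treewidth at most $k$, and has fewer than $2^{\ell+1}\le n$ nodes. Apply Lemmas~\ref{lem:localub} and~\ref{lem:congestlb}.
\end{proof}

\end{document}
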